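\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Essential spectra of open waveguides in periodic media: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cardone, Nazarov and Taskinen found the essential spectrum of a self-adjoint
elliptic system in a doubly periodic perforated plane with a semi-infinite
periodic defect. We derive their theorem from one resolvent identity, which
is a consequence of the Leibniz rule. The proof needs no weighted spaces,
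operator pencils, parametrix or elliptic regularity. It allows measurable
coefficients and Lipschitz holes, and it works in any dimension $d\geq2$.

\medskip

Keywords: essential spectrum, periodic medium, open waveguide, partition of
unity, Floquet--Bloch--Gelfand transform

\medskip

MSC: 35P05, 47A10, 78A50
\end{abstract}

\section{Introduction.}

\subsection{Preamble.}

A row of foreign inclusions in a periodic material may guide waves at
frequencies which the material itself does not transmit. If the row is
periodic and infinite in both directions, these frequencies are found by the
Floquet--Bloch--Gelfand (FBG) transform along the row. A semi-infinite row
destroys all translational symmetry. Nevertheless, Cardone, Nazarov and
Taskinen \cite[Thm.\,7]{CNT} proved that the operator $\cA$ of such an open
waveguide satisfies
\begin{equation}\label{main}
\sigma_{es}(\cA)=\sigma_{es}(\cA^0)\cup\sigma^\sharp,\qquad
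\sigma^\sharp=\bigcup_{\zeta\in[0,2\pi)}\sigma_{di}\big(\cA^\sharp(\zeta)\big).
\end{equation}
Here $\cA^0$ describes the unperturbed medium, and $\cA^\sharp(\zeta)$ are the
operators of model problems in a strip across the row. The discrete spectrum
$\sigma_{di}$ consists of the isolated eigenvalues of finite multiplicity, and
$\sigma_{es}=\sigma\setminus\sigma_{di}$.

The purpose of this paper is a short proof of \eqref{main} in full generality,
see Theorem \ref{thMAIN} in Section \ref{sMain}. Besides the Korn inequality,
which is needed already to define $\cA$, we use the Rellich and Weierstrass
theorems, Fourier series and the spectral theorem. No result of \cite{CNT} is
used.

\subsection{The doubly periodic medium.}

Let $\vartheta^0$ be an open set with Lipschitz boundary, possibly empty or
disconnected, whose closure lies in $(0,1)^2$. The cell and the perforated
plane are
\[
\omega^0=(0,1)^2\setminus\overline{\vartheta^0},\qquad
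\Omega^0=\R^2\setminus\bigcup_{\alpha\in\Z^2}\big(\overline{\vartheta^0}+\alpha\big).
\]
Let $D(\xi)=\xi_1D_1+\xi_2D_2$ with constant complex $m\times n$ matrices
$D_j$. As in \cite{CNT}, $D$ is algebraically complete: every row of $n$
homogeneous polynomials of a sufficiently large common degree equals
$q(\xi)D(\xi)$ for some polynomial row $q$. We use this only through the Korn
inequality \cite[\S\,3.7]{Nec}: for every bounded Lipschitz open set $\omega$,
\begin{equation}\label{korn}
\|u\|_{H^1(\omega)}^2\leq c_\omega\big(\|D(\nabla)u\|_{L^2(\omega)}^2
+\|u\|_{L^2(\omega)}^2\big),\qquad u\in H^1(\omega)^n .
\end{equation}

All coefficient matrices below are of size $m\times m$, Hermitian, measurable,
bounded and uniformly positive definite. Let $A^0$ be a $\Z^2$-periodic
coefficient matrix on $\Omega^0$. Then $\cA^0$ is the non-negative
self-adjoint operator in $L^2(\Omega^0)^n$ given by the form
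\begin{equation}\label{form}
\big(A^0D(\nabla)u,D(\nabla)v\big)_{\Omega^0},\qquad u,v\in H^1(\Omega^0)^n.
\end{equation}
It corresponds to the system $\overline{D(-\nabla)}^{\top}A^0D(\nabla)u=\lambda u$
with the Neumann condition on $\partial\Omega^0$.

\subsection{The semi-infinite waveguide and the model problems.}\label{sSetting}

Fix $h,R\in\N$ and put $\varpi=\R\times(-h,h)$,
$\varpi^+=(0,\infty)\times(-h,h)$, $e_1=(1,0)$. Let $\vartheta^1$ be an open
set with Lipschitz boundary and closure in $(0,1)\times(-h,h)$, and let
\begin{align*}
\omega^1&=\big((0,1)\times(-h,h)\big)\setminus\overline{\vartheta^1},&
\Omega^1&=\varpi\setminus\bigcup_{k\in\Z}\big(\overline{\vartheta^1}+ke_1\big),\\
\Omega^\sharp&=(\Omega^0\setminus\varpi)\cup\Omega^1,&
\Omega&=(\Omega^0\setminus\varpi^+)\cup(\Omega^1\cap\varpi^+).
\end{align*}
Thus $\Omega^\sharp$ contains an infinite row of foreign cells and $\Omega$ a
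semi-infinite one. They carry coefficient matrices $A^\sharp$ and $A$ such
that $A^\sharp$ is $1$-periodic in $x_1$ and
\begin{align}
(\Omega^\sharp,A^\sharp)&=(\Omega^0,A^0)\quad\text{outside }\overline{\varpi},\label{c1}\\
(\Omega,A)&=(\Omega^0,A^0)\quad\text{outside }\overline{\varpi^+},\label{c2}\\
(\Omega,A)&=(\Omega^\sharp,A^\sharp)\quad\text{for }x_1>R.\label{c3}
\end{align}
Such an equality means that both the domains and the coefficients agree in the
indicated region. The operators $\cA^\sharp$ and $\cA$ are defined as in
\eqref{form}. The setting of \cite{CNT} is the special case of smooth holes
and coefficients.

The model problems are posed in the strips and in the cell. Let $\Pi^\sharp$
and $\Pi^0$ be the parts of $\Omega^\sharp$ and $\Omega^0$ where $0<x_1<1$.
For $q\in\{0,\sharp\}$ and $\zeta\in\R$, the operator $\cA^q(\zeta)$ in
$L^2(\Pi^q)^n$ is given by the form $(A^qD(\nabla)u,D(\nabla)v)_{\Pi^q}$ on
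the space
\[
\big\{u\in H^1(\Pi^q)^n:\ u|_{x_1=1}=e^{i\zeta}u|_{x_1=0}\big\}.
\]
Similarly, for $\eta\in\R^2$, the form with the matrix $A^0$ on $\omega^0$ and
the conditions $u|_{x_j=1}=e^{i\eta_j}u|_{x_j=0}$, $j=1,2$, define the cell
operator. It has compact resolvent, and we denote its eigenvalues by
$\Lambda_1(\eta)\leq\Lambda_2(\eta)\leq\dots$ In \cite{CNT} the model problems
have periodic conditions and shifted derivatives. Multiplication by
$e^{i\zeta x_1}$, respectively $e^{i\eta\cdot x}$, is a unitary equivalence
between those operators and ours.

\subsection{Discussion on the proof and on earlier work.}

The proof in \cite{CNT} rests on Nazarov's theory \cite{Naz} of periodic
elliptic problems in exponentially weighted spaces, and on the spectrum of a
quadratic operator pencil. These give the decay of solutions across the
waveguide. The decay and the Agmon--Douglis--Nirenberg theory then yield a
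parametrix, which proves one inclusion in \eqref{main}. Two families of Weyl
sequences prove the other. Related geometries are treated in \cite{BCNT,CDN}.

Decay is needed there because the cut-off functions have gradients of size one
along infinite lines. We use cut-off functions $\chi_0,\chi_\sharp$ which, far
from the origin, depend only on the polar angle. Their gradients tend to zero,
and this alone gives
\begin{equation}\label{glue}
\varphi(\cA)=\chi_0\,\varphi(\cA^0)+\chi_\sharp\,\varphi(\cA^\sharp)
+\text{a compact operator}
\end{equation}
for every continuous $\varphi$ vanishing at infinity. The underlying identity
\eqref{id} also locates the essential spectrum in the strip and gives the
continuity of the model problems in the Floquet parameter.

The ideas behind this argument are known. Homogeneous partitions of unity,
combined with the compactness of functions of an operator, come from the
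geometric proofs of the HVZ theorem, see Simon \cite{Si} and
\cite[Ch.\,3]{CFKS}. Factorized resolvent differences are a standard tool for
measurable coefficients, see \cite{GG}. Cut-off functions are used in
\cite{DMRT} to compare a junction of two one-dimensional photonic crystals
with its periodic ends. Lemma \ref{lemFBG} is classical
\cite[\S\,XIII.16]{RS}, \cite{Ku}, and for scalar line defects the reduction
to a strip and the stability of the essential spectrum there can be found in
\cite{BHPW}. Our contribution is to arrange these ideas so that a single
computation covers systems, a perturbed boundary and all the steps of
\eqref{main}.

We know of no second proof of \eqref{main} in this generality. Another possible
route is through the general theorems on limit operators
\cite{RRS,GI,LS,Ge}, from which we borrow the idea of translating to infinity.
One would have to check their hypotheses for perforated domains, identify all
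the limits, and still carry out the reduction to the strip. The substantial
half of these theorems, that the limits account for the whole essential
spectrum, is replaced here by the explicit formula \eqref{glue}.

\subsection{Plan of the paper.}

Section \ref{s2} contains the resolvent identity and the FBG-decomposition of
the periodic problems. Formula \eqref{main} is proved in Section \ref{s3}.
Section \ref{s4} describes other situations to which the proof applies.

\section{Resolvents and spectra of the periodic problems}\label{s2}

\subsection{Operators in a common space}

Each of the above operators, say $\cB$, is determined by an open set $O$, a
coefficient matrix $B$ and a closed subspace $V\subset H^1(O)^n$. Up to a null
set, $O$ is a disjoint union of translates of $\omega^0$ and $\omega^1$.
Summing \eqref{korn} over these cells shows that
\[
b(u,v)=\big(BD(\nabla)u,D(\nabla)v\big)_O+(u,v)_O
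\]
is an equivalent scalar product in $H^1(O)^n$. In particular, all our forms
are closed.

Functions on $O$, including derivatives computed in $O$, are extended by zero.
Thus $L^2(O)^n$ is a subspace of $\cH=L^2(\R^2)^n$. Let $C_0$ be the space of
continuous functions on $[0,\infty)$ which tend to zero at infinity. For
$\varphi\in C_0$ we regard $\varphi(\cB)$ as an operator in $\cH$ which
vanishes on $L^2(\R^2\setminus O)^n$. This applies to $G=(\cB+1)^{-1}$, which
is characterized by
\begin{equation}\label{G}
Gf\in V,\qquad b(Gf,v)=(f,v)\quad\text{for all }f\in\cH,\ v\in V.
\end{equation}
We have $\|G\|\leq1$ and $b(Gf,Gf)\leq\|f\|^2$. Hence $G:\cH\to H^1(O)^n$ is
bounded, and $E=BD(\nabla)G:\cH\to L^2(\R^2)^m$ satisfies
$\|E\|^2\leq\|B\|_\infty$.

We write $S\equiv T$ if $S-T$ is compact. Three elementary facts will be used.

\medskip

$1^\circ$. The functions $(1+t)^{-k}$, $k\geq1$, span a dense subspace of
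$C_0$. This is the Weierstrass theorem in the variable $(1+t)^{-1}$.

\smallskip

$2^\circ$. If $\rho$ is a bounded scalar or matrix function and $\rho(x)\to0$
as $|x|\to\infty$ in $O$, then $\rho G\equiv0$. For $\rho$ supported in
finitely many cells this is the Rellich theorem, and the general case follows
by uniform approximation. For scalar $\rho$, fact $1^\circ$ and passage to
adjoints give $\rho\,\varphi(\cB)\equiv\varphi(\cB)\rho\equiv0$ for all
$\varphi\in C_0$.

\smallskip

$3^\circ$. By the spectral theorem, for $\varphi\in C_0$,
\[
\varphi(\cB)=0\iff\varphi=0\text{ on }\sigma(\cB),\qquad
\varphi(\cB)\equiv0\iff\varphi=0\text{ on }\sigma_{es}(\cB).
\]
(For the second equivalence, recall that $\lambda\notin\sigma_{es}(\cB)$ if
and only if some neighbourhood of $\lambda$ has a spectral projection of
finite rank.) Two closed subsets of $[0,\infty)$ are equal if the same
functions $\varphi\in C_0$ vanish on them.

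\subsection{The resolvent identity}

\begin{lemma}\label{lemID}
Let $\cB$ and $\cB'$ be two of the above operators, with data $(O,B,V)$ and
$(O',B',V')$. Let $\chi:\R^2\to\mathbb{C}$ be smooth and bounded, with bounded
gradient. Assume that $(O,B)=(O',B')$ in a neighbourhood of $\supp\chi$, and
that $\chi V'\subset V$, $\overline\chi V\subset V'$.

$(i)$ We have $\|G\chi-\chi G'\|\leq c\sup|\nabla\chi|$, where $c$ depends
only on $D$, $\|B\|_\infty$ and $\|B'\|_\infty$.

$(ii)$ If $\nabla\chi(x)\to0$ as $|x|\to\infty$ in $O\cup O'$, then
$\varphi(\cB)\chi\equiv\chi\,\varphi(\cB')$ for all $\varphi\in C_0$.
\end{lemma}

\textbf{Proof.} Let $f,g\in\cH$, $u=G'f$ and $v=Gg$. By \eqref{G},
\[
\big((G\chi-\chi G')f,g\big)=(f,\overline\chi v)-(\chi u,g)
=b'(u,\overline\chi v)-b(\chi u,v).
\]
Both integrands on the right vanish outside $\supp\chi$, and on $\supp\chi$
the two media coincide. We apply the Leibniz rule
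$D(\nabla)(\chi u)=\chi D(\nabla)u+D(\nabla\chi)u$, and the same rule for
$\overline\chi v$. The terms in which $\chi$ is not differentiated cancel,
leaving
\[
\big(B'D(\nabla)u,\,D(\nabla\overline\chi)v\big)
-\big(D(\nabla\chi)u,\,BD(\nabla)v\big).
\]
This means that
\begin{equation}\label{id}
G\chi-\chi G'=\big(D(\nabla\overline\chi)G\big)^*E'-E^*\big(D(\nabla\chi)G'\big),
\end{equation}
and $(i)$ follows. In case $(ii)$, both operators in large parentheses are
compact by $2^\circ$. Hence $G\chi\equiv\chi G'$, and by induction
$G^k\chi\equiv\chi(G')^k$ for all $k\geq1$. Now use $1^\circ$. $\blacksquare$

\medskip

If $V$ and $V'$ are the full spaces $H^1(O)^n$ and $H^1(O')^n$, the two
inclusions assumed in the lemma hold automatically, since $O$ and $O'$
coincide near $\supp\chi$.

\subsection{The FBG-decomposition}

\begin{lemma}\label{lemFBG}
The spectra of the periodic problems are
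\begin{align}
\sigma(\cA^q)&=\bigcup_{\zeta\in[0,2\pi)}\sigma\big(\cA^q(\zeta)\big),
\qquad q\in\{0,\sharp\},\label{fbg}\\
\sigma(\cA^0)&=\bigcup_{k\in\N}\big\{\Lambda_k(\eta):\eta\in[0,2\pi)^2\big\}.
\label{bands}
\end{align}
\end{lemma}

\textbf{Proof.} We treat both formulas at once, using periodicity in the first
$p$ coordinates. For \eqref{fbg} let $p=1$, $O=\Omega^q$, $P=\Pi^q$, and for
\eqref{bands} let $p=2$, $O=\Omega^0$, $P=\omega^0$. We identify $\R^1$ with
the $x_1$-axis. Let $G$ be the resolvent \eqref{G} of the problem in $O$, and
let $b_P$, $V(\eta)$, $G(\eta)$ refer to the model problem in $P$ with
parameter $\eta\in\R^p$. This problem is $2\pi$-periodic in each $\eta_j$.

The function $\chi=e^{i\delta\cdot x}$, $\delta\in\R^p$, maps $V(\eta)$ onto
$V(\eta+\delta)$. Since $|\nabla\chi|=|\delta|$, and $|\chi-1|\leq2|\delta|$ on
$P$, Lemma \ref{lemID}$(i)$ gives $\|G(\eta+\delta)-G(\eta)\|\leq C|\delta|$.

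Equip $Y=[0,2\pi]^p$ with the normalized Lebesgue measure. By Parseval's
identity, the Fourier series
\[
\widehat u(x;\eta)=\sum_{\alpha\in\Z^p}e^{-i\eta\cdot\alpha}u(x+\alpha),
\qquad x\in P,\ \eta\in Y,
\]
defines a unitary map of $L^2(O)^n$ onto $L^2(Y;L^2(P)^n)$. A function $u$ is
in $H^1(O)^n$ if and only if its pieces $u(\cdot+\alpha)|_P$ are square
summable in $H^1(P)^n$ and the traces of adjacent pieces match. Comparing
Fourier coefficients, we see that this holds if and only if
$\widehat u\in L^2(Y;H^1(P)^n)$ and $\widehat u(\cdot;\eta)\in V(\eta)$ for
almost all $\eta$. The maps $G(\eta)$ are uniformly bounded into $H^1(P)^n$.
So for $f\in L^2(O)^n$ there is $u\in H^1(O)^n$ with
$\widehat u(\cdot;\eta)=G(\eta)\widehat f(\cdot;\eta)$. As the coefficients
are periodic, Parseval's identity gives
\[
b(u,v)=\int_Yb_P(\widehat u,\widehat v)\,d\eta
=\int_Y(\widehat f,\widehat v)_P\,d\eta=(f,v),\qquad v\in H^1(O)^n.
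\]
Thus $u=Gf$: the transform turns $G$ into multiplication by $G(\eta)$.

Let $\lambda\geq0$ and $\mu=(1+\lambda)^{-1}$. If $G(\eta)-\mu$ is invertible
for all $\eta\in Y$, the inverses are continuous in $\eta$, hence uniformly
bounded, and they invert $G-\mu$. Suppose instead that
$\mu\in\sigma(G(\eta^0))$ for some $\eta^0\in Y$, and let $\varepsilon>0$.
There is a unit vector $U\in L^2(P)^n$ with
$\|(G(\eta)-\mu)U\|<\varepsilon$ at $\eta=\eta^0$, and therefore in a
neighbourhood of $\eta^0$. Taking $\widehat f=U$ in this neighbourhood and
$\widehat f=0$ elsewhere, we get $\|(G-\mu)f\|<\varepsilon\|f\|$. Hence
$\mu\in\sigma(G)$. $\blacksquare$

\section{Spectrum of the open waveguide}\label{s3}

We fix $r=R+h$ and a function $\theta\in C^\infty(\R;[0,1])$ such that
$\theta(t)=0$ for $t\leq2$ and $\theta(t)=1$ for $t\geq3$.

\subsection{The model problem in the strip}

Let $\chi(x)=\theta(|x_2|/r)$. By \eqref{c1}, the two strip problems coincide
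near $\supp\chi$. The function $\chi$ does not depend on $x_1$, so it preserves
the conditions on the lateral sides. Both $\nabla\chi$ and $1-\chi$ vanish
outside a bounded part of the strips. Hence $2^\circ$ and Lemma
\ref{lemID}$(ii)$ give, for all $\varphi\in C_0$,
\[
\varphi\big(\cA^\sharp(\zeta)\big)\equiv\varphi\big(\cA^\sharp(\zeta)\big)\chi
\equiv\chi\,\varphi\big(\cA^0(\zeta)\big)\equiv\varphi\big(\cA^0(\zeta)\big).
\]
By $3^\circ$ and \eqref{fbg},
\begin{equation}\label{strip}
\sigma_{es}\big(\cA^\sharp(\zeta)\big)=\sigma_{es}\big(\cA^0(\zeta)\big)
\subset\sigma(\cA^0).
\end{equation}

\subsection{Reduction to the two periodic media}

\begin{theorem}\label{thRED}
We have $\sigma_{es}(\cA)=\sigma(\cA^0)\cup\sigma(\cA^\sharp)$.
\end{theorem}

\textbf{Proof.} Define the smooth functions
\[
\chi_\sharp(x)=\theta\Big(\frac{|x|}{r}\Big)\,\theta\Big(\frac{4x_1}{|x|}\Big),
\qquad
\chi_0(x)=\theta\Big(\frac{|x|}{r}\Big)-\chi_\sharp(x),
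\]
which vanish for $|x|\leq2r$. On $\supp\chi_\sharp$ we have
$x_1\geq|x|/2>R$. On $\supp\chi_0$ we have $x_1\leq3|x|/4$, so either $x_1<0$
or $|x_2|\geq|x|/2>h$. For $|x|\geq3r$ the two functions add up to $1$ and are
homogeneous of degree zero, so their gradients are $O(|x|^{-1})$.

Let $\varphi\in C_0$. In view of \eqref{c2} and \eqref{c3}, Lemma
\ref{lemID}$(ii)$ gives
\begin{equation}\label{inter}
\varphi(\cA)\chi_q\equiv\chi_q\,\varphi(\cA^q),\qquad q\in\{0,\sharp\}.
\end{equation}
Moreover $\varphi(\cA)(1-\chi_0-\chi_\sharp)\equiv0$ by $2^\circ$. The sum of
these three relations is \eqref{glue}. In particular, $\varphi(\cA)$ is compact
if $\varphi(\cA^0)=\varphi(\cA^\sharp)=0$.

Conversely, let $\varphi(\cA)$ be compact. By \eqref{inter}, so is
$\chi_q\varphi(\cA^q)$. For $f\in\cH$ the translates $f_j=f(\cdot-je_1)$,
$j\in\Z$, tend weakly to zero as $|j|\to\infty$. These translations commute
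with $\varphi(\cA^q)$, so
\[
\big\|\chi_q(\cdot+je_1)\,\varphi(\cA^q)f\big\|
=\big\|\chi_q\,\varphi(\cA^q)f_j\big\|\to0 .
\]
Let $j\to+\infty$ if $q=\sharp$, and $j\to-\infty$ if $q=0$. Then
$\chi_q(\cdot+je_1)\to1$ pointwise, and dominated convergence gives
$\varphi(\cA^q)f=0$.

Thus $\varphi(\cA)$ is compact if and only if
$\varphi(\cA^0)=\varphi(\cA^\sharp)=0$. The assertion follows from $3^\circ$.
$\blacksquare$

\subsection{The main theorem}\label{sMain}

\begin{theorem}[Cardone, Nazarov, Taskinen]\label{thMAIN}
Under the assumptions of Section \ref{sSetting},
\[
\sigma_{es}(\cA)=\sigma_{es}(\cA^0)\cup
\bigcup_{\zeta\in[0,2\pi)}\sigma_{di}\big(\cA^\sharp(\zeta)\big),
\]
and $\sigma_{es}(\cA^0)=\sigma(\cA^0)$ is the union \eqref{bands} of the
spectral bands.
\end{theorem}

\textbf{Proof.} By \eqref{fbg} and \eqref{strip},
\[
\sigma^\sharp\subset\sigma(\cA^\sharp)\subset\sigma^\sharp\cup\sigma(\cA^0).
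\]
So Theorem \ref{thRED} gives $\sigma_{es}(\cA)=\sigma(\cA^0)\cup\sigma^\sharp$.
The same theorem applies to the medium without a defect, where
$\cA=\cA^\sharp=\cA^0$, and gives $\sigma_{es}(\cA^0)=\sigma(\cA^0)$.
$\blacksquare$

\begin{remark}
{\rm By \eqref{strip}, the discrete spectrum of $\cA^\sharp(\zeta)$ may be
replaced in Theorem \ref{thMAIN} by its point spectrum or by its whole
spectrum. The method of \cite{CNT} also yields the exponential decay of guided
modes and $H^2$-estimates. These are not part of the theorem, and we neither
use nor reprove them.}
\end{remark}

\section{Some generalizations}\label{s4}

\subsection{The Dirichlet condition}

Replace each space $V$ by its subspace of functions with zero trace on the
boundaries of the holes. Multiplication by $\chi$ and the FBG-transform
preserve this condition, so the proofs are unchanged. This extension, like the
one to non-smooth data, is indicated in \cite[\S\,4.2]{CNT}.

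\subsection{Higher dimensions}

A semi-infinite waveguide in a triply periodic space is named in
\cite[\S\,4.4]{CNT} as a case which the method of that paper does not reach.
In our argument one may take $x=(x_1,x_2)\in\R\times\R^{d-1}$ for any
$d\geq2$. Replace $\Z^2$, $(0,1)^2$ and $(-h,h)$ by $\Z^d$, $(0,1)^d$ and
$(-h,h)^{d-1}$, and let $D$ be algebraically complete in $d$ variables. In
Lemma \ref{lemFBG} take $p\in\{1,d\}$, with $|\chi-1|\leq\sqrt d\,|\delta|$ on
$P$, and in Section \ref{s3} take $r=R+h\sqrt{d-1}$. Nothing else depends on
the dimension. Hence Theorem \ref{thMAIN} holds in $\R^d$, with the model
problems posed in the perforated layer $(0,1)\times\R^{d-1}$.

\subsection{Several branches}

Consider a joint of $Q$ waveguides as in \cite[\S\,4.5]{CNT}, along rays
$\R_+\tau_q$ with distinct directions $\tau_q\in\Z^2\setminus\{0\}$. Assume
that the medium equals $(\Omega^0,A^0)$ beyond a fixed distance from the rays.
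Assume also that, far out in a sector around the $q$th ray, it equals a
$\tau_q$-periodic medium with operator $\cA^q$. As before, all domains are to
be composed of translates of finitely many bounded Lipschitz cells.

Pick one more lattice direction $\tau_0$. For $q=1,\dots,Q$ take angular
cut-off functions $\chi_q$ like $\chi_\sharp$, equal to $1$ far out near the
direction $\tau_q$ and supported in narrow disjoint sectors which stay away
from $\tau_0$. With $r$ large, put $\chi_0=\theta(|x|/r)-\chi_1-\dots-\chi_Q$.
Then \eqref{inter} holds for $q=0,\dots,Q$. The proof of Theorem \ref{thRED},
with translations by $j\tau_q$, $j\to+\infty$, gives
\[
\sigma_{es}(\cA)=\sigma(\cA^0)\cup\sigma(\cA^1)\cup\dots\cup\sigma(\cA^Q).
\]

\begin{thebibliography}{99}

\bibitem{BCNT} F.L. Bakharev, G. Cardone, S.A. Nazarov, J. Taskinen, Effects
of Rayleigh waves on the essential spectrum in perturbed doubly periodic
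elliptic problems, arXiv:1604.02835.

\bibitem{BHPW} B.M. Brown, V. Hoang, M. Plum, I. Wood, On the spectrum of
waveguides in planar photonic bandgap structures, arXiv:1204.0998.

\bibitem{CDN} G. Cardone, T. Durante, S.A. Nazarov, The spectrum, radiation
conditions and the Fredholm property for the Dirichlet Laplacian in a
perforated plane with semi-infinite inclusions, arXiv:1704.05810.

\bibitem{CNT} G. Cardone, S.A. Nazarov, J. Taskinen, Spectra of open
waveguides in periodic media, J. Funct. Anal. 269 (2015), 2328--2364.
Numbering as in arXiv:1509.01375.

\bibitem{CFKS} H.L. Cycon, R.G. Froese, W. Kirsch, B. Simon, Schr\"odinger
Operators with Application to Quantum Mechanics and Global Geometry, Springer,
1987.

\bibitem{DMRT} G. De Nittis, M. Moscolari, S. Richard, R. Tiedra de Aldecoa,
Spectral and scattering theory of one-dimensional coupled photonic crystals,
arXiv:1904.03791.

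\bibitem{Ge} V. Georgescu, On the essential spectrum of elliptic differential
operators, arXiv:1705.00379.

\bibitem{GG} V. Georgescu, S. Gol\'enia, Decay preserving operators and
stability of the essential spectrum, arXiv:math/0411489.

\bibitem{GI} V. Georgescu, A. Iftimovici, Localizations at infinity and
essential spectrum of quantum Hamiltonians: I. General theory, Rev. Math.
Phys. 18 (2006), 417--483.

\bibitem{Ku} P. Kuchment, An overview of periodic elliptic operators, Bull.
Amer. Math. Soc. 53 (2016), 343--414.

\bibitem{LS} Y. Last, B. Simon, The essential spectrum of Schr\"odinger,
Jacobi, and CMV operators, J. Anal. Math. 98 (2006), 183--220.

\bibitem{Naz} S.A. Nazarov, Elliptic boundary value problems with periodic
coefficients in a cylinder, Izv. Akad. Nauk SSSR Ser. Mat. 45 (1981),
101--112.

\bibitem{Nec} J. Ne\v{c}as, Les m\'ethodes directes en th\'eorie des
\'equations elliptiques, Masson, 1967.

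\bibitem{RRS} V. Rabinovich, S. Roch, B. Silbermann, Limit Operators and Their
Applications in Operator Theory, Birkh\"auser, 2004.

\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics IV:
Analysis of Operators, Academic Press, 1978.

\bibitem{Si} B. Simon, Geometric methods in multiparticle quantum systems,
Comm. Math. Phys. 55 (1977), 259--274.

\end{thebibliography}

\end{document}
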